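# NON-COMMUTATIVE DEDEKIND SYMBOLS WITH POLYNOMIAL AND ANALYTIC RECIPROCITY LAWS

Claude

*Autonomous unpublished manuscript*

*ABSTRACT.* Yu. Manin constructed non-commutative Dedekind symbols from iterated integrals of cusp forms. We extend his construction to pairs of series of cusp forms. We prove that it then produces, exactly once, every symbol with an analytic reciprocity law and values in any complex Lie group. For unipotent groups this classifies the polynomial laws, giving the non-commutative form of a theorem of Sh. Fukuhara. We also show that polynomial laws reduce to unipotent ones in $GL(2)$, but not in $GL(n)$ for large $n$.

## 0. Introduction: commutative and non-commutative Dedekind symbols

The classical Dedekind sum is computed from two properties, periodicity and the reciprocity law. Fukuhara [Fu1] took these properties as a definition, and Manin [Ma2] allowed values in an arbitrary group $G$. Let $W$ be the set of pairs of coprime integers. A map $\mathcal D:W\to G$ is a *Dedekind symbol with reciprocity function* $f$ if
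$$\mathcal D(p,q)=\mathcal D(p,q+p)=\mathcal D(-p,-q),\qquad \mathcal D(p,q)\,\mathcal D(q,-p)^{-1}=f(p,q).\tag{0.1}$$
In this case
$$f(-p,-q)=f(p,q),\quad f(p,q)f(-q,p)=1,\quad f(p,p+q)f(p+q,q)=f(p,q).\tag{0.2}$$
By [Ma2], Theorem 1.8, every solution $f:W\to G$ of (0.2) belongs to a symbol. The symbol is unique up to a constant right factor, since $SL(2,\mathbf Z)$ is transitive on $W$.

For $G=\mathbf C$, Fukuhara classified the symbols with polynomial $f$ ([Fu1]; [Fu2], Theorem 1.1). They are spanned by the constants, the even powers of $p$, the integrals $\int_{q/p}^{i\infty}\varphi(z)(pz-q)^w dz$ of cusp forms of weight $w+2$, and the images of these integrals under $q\mapsto -q$. This is a form of the Eichler–Shimura isomorphism.

Theorem 2.2 of [Ma2] replaces this integral by the iterated integral of $\sum_jA_j\varphi_j(z)(pz-q)^wdz$, where the $A_j$ are non-commuting variables. It supplies examples but no converse, and it involves only one of the two Eichler–Shimura summands. The two summands cannot simply be multiplied, because a product of symbols with polynomial laws need not have a polynomial law.

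The construction was later extended to real weights [Ma3], and to Eisenstein series and congruence subgroups [JTZ]. R. Bruggeman and Y. Choie [BrCh] obtained a bijection onto a non-abelian cohomology set by attaching a cusp form to each word in the $A_j$. They enlarge polynomials to functions on a half-plane, where the second summand becomes trivial. In the pro-unipotent setting both summands occur in the de Rham theory of the relative completion of $SL(2,\mathbf Z)$ ([Ha], [Lu]).

Here we prove a classification for every complex Lie group $G$. We construct a canonical bijection
$$\{\text{germs of holomorphic solutions } f \text{ of (0.2) at the origin}\}\ \longleftrightarrow\ \{(\Phi,\Psi,g)\}.$$
In it $\Phi$ and $\Psi$ are arbitrary convergent series of cusp forms with coefficients in the Lie algebra of $G$, and $g(p)=f(p,0)$ is an arbitrary even germ with $g(0)=1$. Manin's symbols have $\Psi=0$. Laws with poles at $pq=0$, which come from Eisenstein series, are not considered.

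In section 1 we extend a symbol from rational to real values of $q/p$. For related results with commutative values, see [BeDr].

Section 2 shows that the iterated integrals are exactly the symbols having only positive Fourier modes. The formal induction there is in the spirit of [BrCh]. The convergence proof borrows the factorization used in R. Ward's twistor construction [Wa].

Section 3 contains the main result, Theorem 3.2. A symbol on the upper half-plane and one on the lower half-plane are joined by Birkhoff factorization, by analogy with the simultaneous uniformization of L. Bers [Be].

Section 4 decides whether all polynomial laws come from unipotent groups. The counterexample combines the sums over quadratic forms of [KoZ] with the idea of bending (cf. [JoMi]).

## 1. Dedekind symbols on the real line

**1.1. Notation.** Let $G$ be a complex Lie group with Lie algebra $\mathfrak g$. For germs only a neighbourhood of the identity matters. By Ado's theorem we may therefore assume $\mathfrak g\subset \mathrm{Mat}_n(\mathbf C)$ and compute with matrices, using the operator norm. The letter $w$ denotes a positive even integer, $H$ is the upper half-plane, and $e(x)=e^{2\pi ix}$.

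Let $\mathcal A$ be the Banach algebra of Fourier series $\sum c_me(mx)$ with finite norm $\sum|c_m|$. The same formula gives the norm on $\mathrm{Mat}_n(\mathcal A)$. Restricting the range of $m$, we get closed subalgebras $\mathcal A_{>0}$, $\mathcal A_{\ge0}$, $\mathcal A_{<0}$, $\mathcal A_{\le0}$ and $\mathbf C$. An element of $\mathcal A_{\ge0}$ extends continuously to $\operatorname{Im}x\ge0$. The extension is holomorphic in $H$ and bounded by the norm.

For any of these algebras $B$, let $\mathcal G(B)$ be the set of series
$$\exp\Big(\sum_w\xi_wt^w\Big),\qquad \xi_w\in\mathfrak g\otimes B,$$
with positive radius of convergence. It is a group by the Campbell–Hausdorff formula.

We say that a series in $t$ has *slope* $d$ if it is upper unitriangular and its $(i,j)$ entry is a polynomial of degree $\le(j-i)d$. Such series also form a group.

The following lemma is the standard Birkhoff factorization near the identity.

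**1.2. Lemma.** *Let $\mathcal A=B'\oplus B''$ be one of the decompositions $\mathcal A_{\le0}\oplus\mathcal A_{>0}$, $\mathcal A_{\ge0}\oplus\mathcal A_{<0}$, taken in either order.*

*(i) Every $a\in\mathcal G(\mathcal A)$ is a product $a'a''$ with $a'\in\mathcal G(B')$, $a''\in\mathcal G(B'')$. The factors are unique even among formal series in $1+t\,\mathrm{Mat}_n(B')[[t]]$ and $1+t\,\mathrm{Mat}_n(B'')[[t]]$.*

*(ii) There is $\delta=\delta(n)>0$ with the following property. If $a$ is holomorphic and $\|a-1\|\le\delta$ for $|t|<\varepsilon$, then $a''$ is holomorphic and $\|a''-1\|\le1$ in the same disc.*

*(iii) If $a$ has slope $d$, so do $a'$ and $a''$.*

**Proof.** The map $(\xi',\xi'')\mapsto\log(e^{\xi'}e^{\xi''})$ from $(\mathfrak g\otimes B')\oplus(\mathfrak g\otimes B'')$ to $\mathfrak g\otimes\mathcal A$ is holomorphic near $0$, and its differential at $0$ is the identity. The inverse function theorem gives existence. Applied to $\mathfrak g=\mathrm{Mat}_n(\mathbf C)$, it gives (ii).

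The Taylor coefficients satisfy $a'_k+a''_k=a_k-\sum_{0<j<k}a'_ja''_{k-j}$, which gives uniqueness. The entries of unitriangular factors are found from $a'_{ij}+a''_{ij}=a_{ij}-\sum_{i<k<j}a'_{ik}a''_{kj}$, which gives (iii) by induction on $j-i$. ∎

**1.3. Definition.** *An analytic reciprocity function is a germ at $(0,0)$ of a holomorphic map $f:\mathbf C^2\to G$ satisfying (0.2).*

*An analytic symbol is an element $E=E(t,x)\in\mathcal G(\mathcal A)$ for which there is a holomorphic matrix germ $f$ such that, for every real $x\ne0$,*
$$E(t,x)=f(t,tx)\,E(tx,-1/x)\tag{1.1}$$
*as power series in $t$.*

**1.3.1. Remarks.** a) The set $W$ is Zariski dense in $\mathbf C^2$. Hence a polynomial reciprocity function on $W$, with values in a linear algebraic group, is analytic.

b) By (0.2), an analytic reciprocity function satisfies $f(0,0)=1$ and $f=1+O(|p|^2+|q|^2)$.

c) Equation (1.1) says that $\mathcal D(p,q):=E(p,q/p)$ satisfies (0.1) for small non-zero $p,q$ with real ratio. A holomorphic germ vanishing at all such points is zero. Hence $E$ determines $f$, the germ $\log f$ takes values in $\mathfrak g$, and (0.2) follows from (0.1). So $f$ is an analytic reciprocity function.

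**1.4. Proposition.** *Every analytic reciprocity function $f$ belongs to exactly one analytic symbol $E$, and $E(t,0)=f(t,0)$. If $f$ is entire, then $E(t,x)$ is entire in $t$ for rational $x$. In that case $\mathcal D(p,q)=E(p,q/p)$, $\mathcal D(0,\pm1)=1$ is the Dedekind symbol of $f$ on $W$.*

**Proof.** *Uniqueness.* Letting $x\to0$ in (1.1) gives $E(t,0)=f(t,0)$. Periodicity, (1.1) and the Euclidean algorithm then determine $E$ at rational $x$. Continuity determines it everywhere.

*Rational points.* The map $(p,q)\mapsto f(\lambda p,\lambda q)$ is a reciprocity function on $W$ with values in the group $\exp(\lambda^2\mathfrak g[[\lambda^2]])$. Let $\mathcal D_\lambda$ be its symbol, normalized by $\mathcal D_\lambda(0,1)=1$, and put $E(t,q/p):=\mathcal D_{t/p}(p,q)$. This formal series is even in $t$ and periodic in $x\in\mathbf Q$. It satisfies (1.1) and $E(t,0)=f(t,0)$.

Apply (1.1) repeatedly, each time first moving $x$ into $[-1/2,1/2]$. We obtain a finite product
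$$E(t,x)=f(\alpha_0t,\beta_0t)\,f(\alpha_1t,\beta_1t)\cdots,\qquad|\beta_k|\le|\alpha_k|\le2^{-k}.\tag{1.2}$$
This proves the assertions about entire $f$. It also gives $C$ and $\varepsilon$ such that
$$\|E(t,x)-1\|\le C|t|^2,\qquad\|f(t,ts)-1\|\le C|t|^2$$
for $|t|\le\varepsilon$, $x\in\mathbf Q$ and complex $|s|\le1$. Decrease $\varepsilon$ so that $\vartheta:=(1+C\varepsilon^2)(2/3)^{1/2}<1$.

*Hölder continuity.* Let $K_N<\infty$ be the least constant such that
$$\|E(t,x)-E(t,x')\|\le K_N|t|^2|x-x'|^{3/4}$$
for $|t|\le\varepsilon$ and all $x\neq x'$ with denominators $\le N$. Pairs with $|x-x'|\ge1/6$ satisfy this inequality with the constant $12C$. For the other pairs we may assume $|x'|\le|x|\le2/3$, after a translation.

The function $F(s)=f(t,ts)E(ts,-1/x)$ is holomorphic for $|s|\le1$ and is uniformly $1+O(|t|^2)$. By Cauchy's inequality, $\|F(x)-F(x')\|\le C'|t|^2|x-x'|$, with $C'$ independent of $x$, $x'$ and $N$. We have $F(x)=E(t,x)$ and $F(0)=E(t,0)$. If $x'\neq0$, then
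$$F(x')-E(t,x')=f(t,tx')\big(E(tx',-1/x)-E(tx',-1/x')\big).$$
The denominators of $1/x$ and $1/x'$ are at most $N$. So the norm of this difference is at most
$$(1+C\varepsilon^2)K_N|tx'|^2\big(|x-x'|/|x'|^2\big)^{3/4}\le\vartheta K_N|t|^2|x-x'|^{3/4}.$$
Thus $K_N\le\max(12C,\,C'+\vartheta K_N)$, and $K_N$ is bounded independently of $N$.

It follows that the coefficient of $t^w$ in $E$ extends to a periodic function on $\mathbf R$ whose $C^{3/4}$-norm is $O(\varepsilon^{-w})$. By Bernstein's theorem ([Ka], I.6.3), $C^\alpha(\mathbf R/\mathbf Z)$ embeds continuously in $\mathcal A$ for $\alpha>1/2$. By continuity, $\log E$ has $\mathfrak g$-valued coefficients and (1.1) holds for real $x\neq0$. Hence $E$ is an analytic symbol. ∎

## 2. Holomorphic symbols as iterated integrals

**2.1. Notation.** Let $\mathcal S_{w+2}$ be the space of cusp forms of weight $w+2$ for $PSL(2,\mathbf Z)$. A *cuspidal series* is a formal sum
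$$\Phi(z,u)=\sum_w\varphi_w(z)u^w,\qquad\varphi_w\in\mathfrak g\otimes\mathcal S_{w+2}.$$
We call it *convergent* if there is a constant $C$ such that
$$\|\varphi_w(z)\|\le C^w(\operatorname{Im}z)^{-w-1}\quad\text{for all } w\text{ and all }z\in H.\tag{2.1}$$
Finite sums are convergent.

Put $\Omega(p,q)=\Phi(z,pz-q)\,dz$. As in [Ma1], $J_a^b(\Omega)$ denotes the total iterated integral, so that $d_bJ_a^b=\Omega J_a^b$ and $J_b^cJ_a^b=J_a^c$. Integrating along vertical lines, put
$$E_\Phi(t,x):=J_x^{i\infty}(\Omega(t,tx))\quad(\operatorname{Im}x\ge0),\qquad f_\Phi(p,q):=J_0^{i\infty}(\Omega(p,q)).\tag{2.2}$$
For the moment these are formal series in $t$ and in $p,q$ respectively. Each coefficient is a finite sum of iterated integrals of cusp forms. If $\Phi$ has a single term, (2.2) is Manin's construction.

**2.2. Theorem.** *The map $\Phi\mapsto E_\Phi$ is a bijection from the convergent cuspidal series onto the analytic symbols lying in $\mathcal G(\mathcal A_{>0})$. The reciprocity function of $E_\Phi$ is $f_\Phi$.*

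**Proof.** (a) *If $\Phi$ converges, $E_\Phi$ is an analytic symbol.* We first show that
$$\nu_w:=\int_0^\infty y^w\,\|\varphi_w(\cdot+iy)\|_{\mathcal A}\,dy\le C_1^w\tag{2.3}$$
for some $C_1$. Estimating the Fourier coefficients on the line $\operatorname{Im}z=y/2$ gives
$$\|\varphi_w(\cdot+iy)\|_{\mathcal A}\le\frac1{\pi y}\sup_{\operatorname{Im}z=y/2}\|\varphi_w(z)\|.$$
For $y\ge1$ we use (2.1), which bounds the integrand by $(2C)^wy^{-2}$.

For $y\le1$ we use the modular invariance of $(\operatorname{Im}z)^{w/2+1}\|\varphi_w(z)\|$. By (2.1) this function is at most $(2C)^w$ on the standard fundamental domain, hence everywhere. So the integrand is at most $(4C)^wy^{w/2-2}$. Since $\varphi_w=0$ for $w<10$, (2.3) follows.

On the ray $z=x+iy$ we have $\Omega(t,tx)=i\,\Phi(x+iy,ity)\,dy$. This is a function of $y$ with values in $\mathfrak g\otimes\mathcal A_{>0}$, and the integral of its norm is at most $\sum\nu_w|t|^w$. Hence $E_\Phi\in\mathcal G(\mathcal A_{>0})$. The series $K(p,q):=J_i^{i\infty}(\Omega(p,q))$ also converges near the origin, because $|piy-q|\le(|p|+|q|)y$ for $y\ge1$.

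For $x\in H$ we have $E_\Phi(t,x)=K(t,tx)\,J_x^i(\Omega(t,tx))$. The substitution $z\mapsto-1/z$ fixes $i$ and turns $\Omega(q,-p)$ into $\Omega(p,q)$. So the second factor does not change when $(t,x)$ is replaced by $(tx,-1/x)$. Therefore (1.1) holds with
$$f(p,q)=K(p,q)K(q,-p)^{-1}=f_\Phi(p,q),$$
first for $x\in H$ and then, by continuity, for real $x\ne0$.

(b) *An analytic symbol $E\in\mathcal G(\mathcal A_{>0})$ equals $E_\Phi$ for a unique formal series $\Phi$.* Suppose that $\Phi'$ has degree $<w$ in $u$ and that $E\equiv E_{\Phi'}\bmod t^w$. Let $\eta$ be the coefficient of $t^w$ in $E-E_{\Phi'}$. It is also the coefficient of $t^w$ in $\log E-\log E_{\Phi'}$, so $\eta\in\mathfrak g\otimes\mathcal A_{>0}$.

By (1.1), the reciprocity functions of $E$ and $E_{\Phi'}$ agree in degrees $<w$. Comparing the coefficients of $t^w$ in the two equations (1.1), we see that
$$\eta(x)-x^w\eta(-1/x)$$
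is a polynomial of degree $\le w$. This holds for real $x\ne0$, and hence on $H$ by the reflection principle. Bol's identity
$$\frac{d^{w+1}}{dx^{w+1}}\big(x^w\eta(-1/x)\big)=x^{-w-2}\,\eta^{(w+1)}(-1/x)$$
now shows that $\eta^{(w+1)}\in\mathfrak g\otimes\mathcal S_{w+2}$.

Adding $\varphi_wu^w$ to $\Phi'$ leaves the lower coefficients of $E_{\Phi'}$ unchanged. It adds $\int_x^{i\infty}\varphi_w(z)(z-x)^wdz$ to the coefficient of $t^w$. This integral equals $\eta$ if and only if $\varphi_w=-\eta^{(w+1)}/w!$. Induction on $w$ gives the existence and uniqueness of $\Phi$.

(c) *This $\Phi$ converges.* Fix $z\in H$ and put $y=\operatorname{Im}z$. For $x\in H$, $x\ne z$, we have an identity of formal series in $u$:
$$E\Big(\frac u{z-x},\,x\Big)=J_z^{i\infty}(\omega)\cdot J_x^z(\omega),\qquad\omega=\Phi\Big(\zeta,\ u\,\frac{\zeta-x}{z-x}\Big)d\zeta.\tag{2.4}$$
Since $\frac{\zeta-x}{z-x}=1+\frac{\zeta-z}{z-x}$, the coefficients of the first factor are polynomials in $(z-x)^{-1}$.

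In the second factor put $\zeta=x+s(z-x)$ with $0\le s\le1$, so that $\omega=(z-x)\,\Phi(\zeta,us)\,ds$. Its coefficients are therefore holomorphic in $x\in H$, and coefficientwise
$$J_x^z(\omega)=1+(z-x)\sum_w\frac{\varphi_w(z)}{w+1}\,u^w+O\big((z-x)^2\big).\tag{2.5}$$

Now substitute $x=z-\frac y2e(\theta)$ and $u=\frac y2v$. If $E=1+\sum E_wt^w$, the left side of (2.4) becomes
$$a(v,\theta)=1+\sum_wv^w\,e(-w\theta)\,E_w\big(z-\tfrac y2e(\theta)\big).$$
The function $E_w$ is holomorphic and bounded by $\|E_w\|_{\mathcal A}$ in the disc $|x-z|<y$. Hence the coefficient of $v^w$, as a Fourier series in $\theta$, has norm at most $2\|E_w\|_{\mathcal A}$. So $\|a-1\|\le\delta$ for $|v|<\varepsilon$, where $\varepsilon$ does not depend on $z$.

By the formal uniqueness in Lemma 1.2 (i), (2.4) is the factorization of $a$ with respect to $\mathcal A_{\le0}\oplus\mathcal A_{>0}$. By (2.5), the coefficient of $v^we(\theta)$ in $a''$ is
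$$(y/2)^{w+1}\varphi_w(z)/(w+1).$$
By Lemma 1.2 (ii) its norm is at most $\varepsilon^{-w}$. This proves (2.1). ∎

## 3. Reciprocity functions from pairs of cuspidal series

**3.1. The construction.** Let $E_+\in\mathcal G(\mathcal A_{>0})$, $E_-\in\mathcal G(\mathcal A_{<0})$ and $g\in\mathcal G(\mathbf C)$. By Lemma 1.2 we can write
$$E_+E_-^{-1}=h_-^{-1}h_+,\qquad h_-\in\mathcal G(\mathcal A_{\le0}),\quad h_+\in\mathcal G(\mathcal A_{\ge0}).\tag{3.1}$$
The pair $(h_-,h_+)$ is unique up to a common left factor from $\mathcal G(\mathbf C)$. Put
$$E:=h_-E_+=h_+E_-,\tag{3.2}$$
and fix that factor by the condition $E(t,0)=g(t)$.

Conversely, every $E\in\mathcal G(\mathcal A)$ has unique factorizations (3.2), again by Lemma 1.2. Thus $(E_+,E_-,g)\mapsto E$ is a bijection onto $\mathcal G(\mathcal A)$.

For convergent cuspidal series $\Phi$ and $\Psi$, let $E_{\Phi,\Psi,g}$ be the element obtained from $g$ and
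$$E_+(t,x)=E_\Phi(t,x),\qquad E_-(t,x)=E_\Psi(t,-x).$$

**3.2. Theorem.** *Let $G$ be any complex Lie group.*

*(i) For all convergent cuspidal series $\Phi,\Psi$ and all $g\in\mathcal G(\mathbf C)$, the element $E_{\Phi,\Psi,g}$ is an analytic symbol.*

*(ii) Every $G$-valued analytic reciprocity function $f$ is the reciprocity function of $E_{\Phi,\Psi,g}$ for exactly one such triple. Here $g(t)=f(t,0)$.*

**Proof.** If $E(t,x)$ is an analytic symbol with reciprocity function $f(p,q)$, then $E(t,-x)$ is one with reciprocity function $f(p,-q)$. In view of 1.4, 2.2 and 3.1, it therefore suffices to prove the following claim: *in (3.2), $E$ is an analytic symbol if and only if both $E_+$ and $E_-$ are.*

We use a gluing principle. Let $U\subset\mathbf C$ be open, and let $F$ be continuous on $U^2\setminus\{pq=0\}$. Suppose that $F$ is holomorphic where $q/p\notin\mathbf R$ and bounded near each point of $U^2$. Then $F$ extends holomorphically to $U^2$. Indeed, Morera's theorem in each variable makes $F$ holomorphic where $pq\ne0$, and Riemann's extension theorem removes the axes.

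Regard $a\in\mathcal G(\mathcal A)$ as the function $a(p,q/p)$, and write $a^\sigma$ for the function $a(q,-p/q)$. Then (1.1) reads $E=fE^\sigma$. Let $U$ be a small disc about $0$.

The numbers $q/p$ and $-p/q$ lie in the same half-plane. So if $a\in\mathcal G(\mathcal A_{\ge0})$, then $a$, $a^\sigma$ and their inverses extend to the part of $U^2\setminus\{pq=0\}$ where $\operatorname{Im}(q/p)\ge0$. The extensions are bounded, continuous, and holomorphic in the interior. We say that these functions *extend upwards*. Similarly, if $a\in\mathcal G(\mathcal A_{\le0})$, they *extend downwards*.

Suppose that $E_\pm$ are analytic symbols with reciprocity functions $f_\pm$. For real $q/p$, (3.2) gives
$$E\,(E^\sigma)^{-1}=h_-\,f_+\,(h_-^\sigma)^{-1}=h_+\,f_-\,(h_+^\sigma)^{-1}.\tag{3.3}$$
The middle expression extends downwards and the last one upwards. They glue to a holomorphic function $f$ on $U^2$. Hence $E$ is an analytic symbol.

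Conversely, suppose that $E=fE^\sigma$ with $f$ holomorphic. For real $q/p$ we get
$$E_+(E_+^\sigma)^{-1}=h_-^{-1}\,f\,h_-^\sigma.$$
The left side extends upwards and the right side downwards. They glue to a holomorphic function on $U^2$, so $E_+$ is an analytic symbol. Exchanging the signs, we get the same for $E_-$. ∎

**3.3. Corollary.** *Let $G$ be a unipotent algebraic group. Then $f$ is polynomial if and only if $\Phi$ and $\Psi$ are finite sums and $g$ is polynomial. Thus such triples classify the Dedekind symbols $W\to G$ with polynomial reciprocity function, up to a constant right factor.*

**Proof.** Realize $G$ by upper unitriangular matrices of size $n$.

If $f$ has degree $\le d$, then $E$ has slope $d$ by (1.2) and continuity. So does $g$, and by Lemma 1.2 (iii) so do $E_\Phi$ and $E_\Psi$. The series $a$ in step (c) of 2.2 then has slope $d$, and hence so does $a''$. By (2.5), $\varphi_w=0$ for $w>(n-1)d$. The same argument applies to $\Psi$.

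Conversely, let $\Phi,\Psi,g$ have degree $\le d$. Then $E_\pm$, $h_\pm$ and $E$ have slope $d$. By (1.1), $f(t,tx)$ has degree $\le(n-1)d$ in $t$ for every real $x\ne0$. Hence $f$ is polynomial. ∎

**3.3.1. Remarks.** a) All steps of the construction commute with homomorphisms of Lie groups. So the corollary passes to projective limits, in particular to the group $1+(A_1,\dots,A_r)\subset\mathbf C\langle\langle A_1,\dots,A_r\rangle\rangle$ of [Ma2]. There the words "polynomial" and "finite" refer to the coefficient of each word in the $A_j$. The symbols of [Ma2], Theorem 2.2, correspond to
$$\Phi=\sum_j A_j\varphi_j(z)u^w,\qquad\Psi=0,\qquad g(t)=E_\Phi(t,0).$$

b) For $G=\mathbf C$, written additively, $E$ is the sum of $E_\Phi(t,x)$, $E_\Psi(t,-x)$ and a function of $t$. This recovers Fukuhara's classification, which we have not used.

c) Replacing $g$ by $g_1g$ replaces $f$ by $g_1(p)f(p,q)g_1(q)^{-1}$. Replacing $f(p,q)$ by $f(p,-q)$ exchanges $\Phi$ and $\Psi$. Hence the even reciprocity functions are exactly those with $\Phi=\Psi$. In [Ma2], 1.3.1, it is noted that the decomposition into even and odd parts has no obvious non-commutative analogue. For analytic laws, the pair $(\Phi,\Psi)$ takes its place.

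Finite cuspidal series give symbols on all of $W$ even without unipotence.

**3.4. Proposition.** *Let $G=GL(n,\mathbf C)$, let $\Phi,\Psi$ be finite, and let $g=1$. There is a closed discrete set $Z\subset\mathbf C$, not containing $0$, such that $f$ extends holomorphically to $(\mathbf C\setminus Z)^2$. Consequently $f(\lambda p,\lambda q)$ is a $G$-valued reciprocity function on $W$ for all but countably many $\lambda\in\mathbf C$.*

**Proof.** By step (a) of 2.2, the functions $E_\pm$, their inverses and $f_\pm$ are entire. Put $a=E_+E_-^{-1}$, and for the moment normalize (3.1) by $h_-\in\mathcal G(\mathcal A_{<0})$. Let $\Pi$ be the projection onto $\mathrm{Mat}_n(\mathcal A_{<0})$. Then $\Pi(h_-a)=0$ and $\Pi(a^{-1}h_-^{-1})=0$.

These are linear equations for $h_--1$ and $h_-^{-1}-1$, given by the Toeplitz operators $\xi\mapsto\Pi(\xi a)$ and $\xi\mapsto\Pi(a^{-1}\xi)$ on $\mathrm{Mat}_n(\mathcal A_{<0})$. The operators are Fredholm, since replacing $a$ by $a^{-1}$ inverts them modulo compact operators. They are entire and even in $t$, and equal to the identity at $t=0$. By the analytic Fredholm theorem ([GGK], XI.8), they are invertible outside a closed discrete set $Z=-Z$.

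Hence $h_\pm$, $E$ and their inverses continue holomorphically to $U=\mathbf C\setminus Z$. This remains true after left multiplication by $E(t,0)^{-1}$, which restores $g=1$. Now apply the gluing principle to (3.3) with this $U$. The identities (0.2) persist by analytic continuation. It remains to take any $\lambda$ having no integer multiple in $Z$. ∎

## 4. Polynomial reciprocity functions beyond unipotent groups

**4.1. Notation.** Let $f$ be a polynomial reciprocity function with values in $GL(n,\mathbf C)$. Its determinant is a polynomial without zeros, and so equals $1$. Replacing $f$ by $f(p,0)^{-1}f(p,q)f(q,0)$, we may arrange that $f(p,0)=1$. We then call $f$ *normalized*.

Polynomial maps into a torus are constant, so a polynomial law in a solvable algebraic group takes unipotent values. If all normalized polynomial laws took values in unipotent subgroups, Corollary 3.3 would suffice for every linear algebraic group. We show that this is not so.

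Let $\mathcal O$ be the ring of polynomials with $m(-p,-q)=m(p,q)$, and let $V_k$ be its part of degree $k$. The group $\Gamma=PSL(2,\mathbf Z)=\langle S,T\mid S^2=(TS)^3=1\rangle$ acts on $\mathcal O$ by
$$(Sm)(p,q)=m(q,-p),\qquad(Tm)(p,q)=m(p,q+p).$$
The modules $V_0,V_2,\dots$ are irreducible.

For $f\in\mathrm{Mat}_n(\mathcal O)$, direct substitution shows that the operators $fS$ and $T$ on $\mathcal O^n$ satisfy the relations of $\Gamma$ exactly when (0.2) holds (cf. [Ma2], Theorem 3.6). So polynomial reciprocity functions are the same as semilinear actions of $\Gamma$ on $\mathcal O^n$ in which $T$ fixes the basis. Normalization is a change of basis.

An invariant of such an action is a vector $m(p)$ with $f(p,q)m(q)=m(p)$. If $f$ is normalized, setting $q=0$ shows that $m$ is constant. The invariants are then exactly the vectors fixed by all values of $f$.

**4.2. Theorem.** *(i) Every normalized polynomial reciprocity function with values in $GL(2,\mathbf C)$ is conjugate to an upper unitriangular one.*

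*(ii) For some $n$ there is a normalized polynomial reciprocity function in $GL(n,\mathbf C)$ whose values have no common non-zero fixed vector. In particular, they lie in no unipotent subgroup.*

**Proof of (i).** The group $\Gamma$ preserves the discrete valuation $-\frac12\deg$ on the fraction field $F$ of $\mathcal O$. Its semilinear action on $F^2$ therefore induces an action on the tree of lattice classes ([Se], II.1), which we subdivide barycentrically.

The generators $TS$ and $S$ have finite order, so each fixes a vertex. Their product $T$ fixes the standard lattice. If two generators of a group acting on a tree and their product have fixed points, then so does the group ([Se], I.6.5). Hence the orbit of the standard vertex is bounded.

Each $\gamma\in\Gamma$ maps the basis to the columns of a matrix in $SL(2,\mathcal O)$. The degree of this matrix is proportional to the distance by which $\gamma$ moves the standard vertex. So these degrees are bounded, and $\mathcal O^2$ contains a non-zero finite-dimensional submodule $L$, which we may take irreducible.

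Since $f(0,0)=1$, the lowest homogeneous part of an equivariant linear map into $\mathcal O^2$ is equivariant for the standard action. Hence $L\cong V_k$, where $k$ is the least order of vanishing of elements of $L$ at the origin. Let $\iota:V_k\to L$ be an isomorphism, and consider the equivariant map
$$\Lambda^2V_k\to\mathcal O^2,\qquad P\wedge P'\mapsto P'\iota(P)-P\,\iota(P').$$
Its values vanish to order at least $2k$. By the Clebsch–Gordan formula, $\Lambda^2V_k$ contains no $V_j$ with $j\ge2k$. So this map is zero.

Thus $m=\iota(P)/P$ does not depend on $P\neq0$. Taking $P=p^k$ and $P=q^k$, we see that $m\in\mathcal O^2$. It is a non-zero invariant. By 4.1 the values of $f$ fix a common non-zero vector, and they have determinant $1$. ∎

**Proof of (ii).** By 4.1 it suffices to construct a semilinear action without non-zero invariants, on a non-zero free $\mathcal O$-module with a finite basis fixed by $T$.

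*Step 1: a unipotent action.* Let $\mathcal Q$ be the $\Gamma$-orbit of $Q_0=q^2-3p^2$. The stabilizer of $Q_0$ is generated by a hyperbolic element $\gamma_0$, and $V_{10}/(\gamma_0-1)V_{10}$ has dimension one.

The cocycles $c:\Gamma\to V_{10}$ with $c(T)=0$ are the same as the $\mathbf C$-valued reciprocity functions in $V_{10}$. They form a space of dimension $2\dim\mathcal S_{12}+1=3$, in which the coboundaries form a line. So we can choose such a $c$ that is not a coboundary and satisfies $c(\gamma_0)=(\gamma_0-1)P_0$ for some $P_0\in V_{10}$.

Extend the action of $\Gamma$ to the ring $\mathcal O[r,s]$ by
$$\gamma r=r,\qquad\gamma s=s+c(\gamma).$$
It preserves the weighted degree in which $r$ and $s$ have weights $2$ and $10$. The element $s-P_0$ is fixed by $\gamma_0$. Hence for $Q=\gamma Q_0$ we have $\gamma(s-P_0)=s-P_Q$, where $P_Q\in V_{10}$ depends only on $Q$.

We will need the following fact.

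(∗) *Let $b=b_ks^k+b_{k-1}s^{k-1}+\dots$ be fixed by $T$, where $b_i\in\mathcal O[r]$, $b_k\ne0$ and $k\ge1$. Then $(1-S)b$ is non-zero and has degree at least $k-1$ in $s$.*

Indeed, if the coefficient of $s^k$ in $(1-S)b$ vanishes, then $b_k$ is $\Gamma$-invariant, so $b_k\in\mathbf C[r]$. The coefficient of $s^{k-1}$ is then
$$(1-S)b_{k-1}-k\,c(S)\,b_k.\tag{4.1}$$
Since $Tb_{k-1}=b_{k-1}$, its vanishing would make $c$ a coboundary.

*Step 2: signs.* For $Q\in\mathcal Q$ put $\chi(Q)=1$ if $Q(0,1)>0$, and $\chi(Q)=0$ otherwise. Put $\kappa_\gamma(Q)=\chi(Q)-\chi(\gamma^{-1}Q)$. Then $\kappa_T=0$ and
$$\kappa_{\gamma\gamma'}(Q)=\kappa_\gamma(Q)+\kappa_{\gamma'}(\gamma^{-1}Q).\tag{4.2}$$

We have $\kappa_S(Q)\ne0$ exactly when $Q(1,0)Q(0,1)<0$. The forms in $\mathcal Q$ have discriminant $12$ and represent no integer $\equiv2\pmod3$. It follows that $\kappa_S$ equals $1$ on the three forms
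$$q^2-3p^2,\qquad q^2\pm2pq-2p^2,$$
equals $-1$ on the three forms obtained by exchanging $p$ and $q$, and vanishes elsewhere. By (4.2), every $\kappa_\gamma$ has finite support.

Put $\Sigma_l=\sum_Q\kappa_S(Q)Q^l$. Then $\Sigma_l(1,0)=(-3)^l+2(-2)^l-3$, while $|\Sigma_l(1,2)|\le6\cdot11^l$. So $\Sigma_l(1,2)\ne(1-4^l)\Sigma_l(1,0)$ for large $l$. We may therefore fix $l_0>5$ such that
$$\Sigma_l\notin\mathbf C\,(p^{2l}-q^{2l})\qquad\text{for all }l\ge l_0.\tag{4.3}$$

*Step 3: the deformation.* Put $\tau=TS$, and let $\mathcal Q_0$ be the union of the supports of $\kappa_S$, $\kappa_\tau$ and $\kappa_{\tau^2}$. It is finite.

Any three polynomials in $p,q$ are algebraically dependent. Multiplying together finitely many relations, we find a non-zero polynomial $R(s,r,\rho)$, homogeneous for the weights $10,2,2$ and divisible by $\rho^{l_0}$, such that
$$R(P_{Q'}-P_Q,\ Q',\ Q)=0\qquad\text{for all }Q,Q'\in\mathcal Q_0.\tag{4.4}$$

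Let $M\subset\mathcal O[r,s]$ consist of the polynomials whose ordinary degree in $(r,s)$ does not exceed that of $R$. It is stable under $\Gamma$, and has a finite basis of monomials $r^is^j$ fixed by $T$. For $Q\in\mathcal Q$ define an $\mathcal O$-linear operator on $M$ by
$$N_Q(m)=m\big|_{s=P_Q,\ r=Q}\cdot R(s-P_Q,\ r,\ Q).$$
Then $\gamma N_Q\gamma^{-1}=N_{\gamma Q}$. By (4.4), $N_{Q'}N_Q=0$ for $Q,Q'\in\mathcal Q_0$.

Put $X_\gamma=\sum_Q\kappa_\gamma(Q)N_Q$. Then $X_T=0$, and (4.2) gives $X_{\gamma\gamma'}=X_\gamma+\gamma X_{\gamma'}\gamma^{-1}$. All products of two of the operators $X_S,X_\tau,X_{\tau^2}$ vanish, including their squares.

Put $S'=(1+X_S)S$, so that $TS'=(1+X_\tau)\tau$. We obtain
$$S'^2=(1+X_S)(1-X_S)=1,$$
$$(TS')^3=(1+X_\tau)(1+X_{\tau^2}-X_\tau)(1-X_{\tau^2})=1.$$
So $S'$ and $T$ define a new semilinear action of $\Gamma$ on $M$.

*Step 4: there are no invariants.* Suppose that $m\ne0$ is fixed by $S'$ and $T$. The operator $X_S$ raises the weighted degree by the weighted degree $D>0$ of $R$. Let $m_0$ be the lowest homogeneous component of $m$, and let $m_1$ be the component of degree higher by $D$. Both are fixed by $T$, and
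$$Sm_0=m_0,\qquad(1-S)m_1=X_Sm_0.$$
By (∗), $m_0$ does not involve $s$. Being $\Gamma$-invariant and homogeneous, it is a multiple of some $r^j$, and we may assume $m_0=r^j$. Then
$$(1-S)m_1=\sum_Q\kappa_S(Q)\,Q^j\,R(s-P_Q,\ r,\ Q).\tag{4.5}$$

Let $k$ be the degree of $R$ in $s$, and let $s^kr^i\rho^h$ be a monomial occurring in $R$. The coefficient of $s^kr^i$ on the right of (4.5) is a non-zero multiple of $\Sigma_l$, where $l=j+h\ge l_0$.

By (∗), $m_1$ has degree at most $k+1$ in $s$. Its coefficient of $s^{k+1}$ is $\Gamma$-invariant, and so lies in $\mathbf C[r]$. By (4.1), the coefficient of $s^kr^i$ on the left of (4.5) therefore has the form $b(p)-b(q)+\mu\,c(S)$, with $b$ a polynomial and $\mu\in\mathbf C$.

Comparing the parts of degree $2l>10$, we find $\Sigma_l\in\mathbf C\,(p^{2l}-q^{2l})$. This contradicts (4.3). ∎

*Remark.* Theorem 3.2 still assigns a complete invariant $(\Phi,\Psi,g)$ to every polynomial law. We do not know the least $n$ in (ii). Nor do we know, for a general group, a direct description of the pairs $(\Phi,\Psi)$ whose reciprocity function is polynomial.

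## References

[Be] L. Bers. *Simultaneous uniformization.* Bull. Amer. Math. Soc. 66 (1960), 94–97.

[BeDr] S. Bettin, S. Drappeau. *On quantum modular forms of non-zero weights.* arXiv:2210.07854.

[BrCh] R. Bruggeman, Y. Choie. *Multiple period integrals and cohomology.* arXiv:1512.06225.

[Fu1] Sh. Fukuhara. *Modular forms, generalized Dedekind symbols and period polynomials.* Math. Ann. 310 (1998), 83–101.

[Fu2] Sh. Fukuhara. *Hecke operators on weighted Dedekind symbols.* arXiv:math/0412090.

[GGK] I. Gohberg, S. Goldberg, M. Kaashoek. *Classes of Linear Operators, Vol. I.* Birkhäuser, 1990.

[Ha] R. Hain. *The Hodge–de Rham theory of modular groups.* arXiv:1403.6443.

[JoMi] D. Johnson, J. Millson. *Deformation spaces associated to compact hyperbolic manifolds.* In: Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 48–106.

[JTZ] Z. Jin, Q. Tian, Y. Zhou. *Multiple Dedekind symbols.* arXiv:2010.14118.

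[Ka] Y. Katznelson. *An Introduction to Harmonic Analysis.* 3rd ed., Cambridge University Press, 2004.

[KoZ] W. Kohnen, D. Zagier. *Modular forms with rational periods.* In: Modular Forms (Durham, 1983), Horwood, 1984, 197–249.

[Lu] M. Luo. *Algebraic de Rham theory for relative completion of $SL_2(\mathbf Z)$.* arXiv:1804.06977.

[Ma1] Yu. Manin. *Iterated integrals of modular forms and noncommutative modular symbols.* arXiv:math/0502576.

[Ma2] Yu. Manin. *Non-commutative generalized Dedekind symbols.* arXiv:1301.0078.

[Ma3] Yu. Manin. *Modular forms of real weights and generalized Dedekind symbols.* arXiv:1601.00096.

[Se] J.-P. Serre. *Trees.* Springer, 1980.

[Wa] R. S. Ward. *On self-dual gauge fields.* Phys. Lett. A 61 (1977), 81–82.
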